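# Varieties of sums of powers of nondegenerate cubic threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranestad and Schreyer described the presentations of a general cubic threefold $F$ as a sum of 8 cubes by the lines on a linear section of the spinor variety. We extend the description to every cubic which is not a limit of sums of 7 cubes, and we prove their conjecture on Gorenstein rings with Hilbert function $(1,5,5,1)$. For all these cubics $VSP(F,8)$ is a rational 5-fold, and the variety of apolar schemes of length 8 determines $F$. We also find the largest open set of cubics on which $VSP(F,8)$ is a smooth Fano variety of Picard number one.

0. Introduction
1. Spinors and the quadratic map
2. The apolar ring of a nondegenerate cubic threefold
3. Lines and quadric surfaces in $Y$
4. Apolar schemes of length 8
5. Rationality
6. Recovering the cubic
7. Invariants and deformations of $VSP(F,8)$

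## 0. Introduction

**0.1** Let $f$ be a complex cubic form in 5 variables and $F=V(f)\subset\mathbf P^4$. The coordinate ring $T$ of the dual space $\check{\mathbf P}^4$ acts on forms by differentiation. Write $F^\perp\subset T$ for the annihilator of $f$, and put $A^F=T/F^\perp$. A subscheme $\Gamma\subset\check{\mathbf P}^4$ is **apolar** to $F$ if $I_\Gamma\subset F^\perp$. For distinct points $[l_i]$ this means that $f=\sum\lambda_il_i^3$ with $\lambda_i\in\mathbf C$.

Let $VPS(F,8)\subset Hilb_8(\check{\mathbf P}^4)$ be the set of all apolar schemes of length 8, and $VSP(F,8)$ the closure of the set of reduced ones. Our starting point is the main result of [Ranestad, Schreyer 2000], cited below as [RS].

**0.2 Theorem** [RS, 0.8]. *For general $F$, the variety $VSP(F,8)$ is isomorphic to the variety of lines in a section $Y=\mathbf P^{10}\cap\mathbf S$ of the spinor 10-fold $\mathbf S\subset\mathbf P^{15}$. It is a smooth Fano 5-fold, with index 1 and degree 660.*

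**0.3** The theorem does not say which cubics are general. Its model is Mukai's description of the Fano 3-folds $V_{22}$ by plane quartics [Mukai 1992], and this suggests three further questions. Is $VSP(F,8)$ rational? Does it determine $F$? Are its deformations again varieties of sums of powers?

The closure $\sigma_7\subset\mathbf P^{34}$ of the set of sums of 7 cubes is an irreducible hypersurface. Its equation, of degree 15, is given in [Ottaviani 2009]. Call $F$ **nondegenerate** if $F\notin\sigma_7$. Our first result contains Conjecture 7.2 of [RS], which is the equivalence of (ii) and (iii).

**0.4 Theorem.** *For a cubic $F\subset\mathbf P^4$ the following are equivalent:*

*(i) $F$ is nondegenerate.*

*(ii) $A^F$ has syzygies*
$$\begin{matrix}1&-&-&-&-&-\\-&10&16&-&-&-\\-&-&-&16&10&-\\-&-&-&-&-&1\end{matrix}$$

*(iii) $A^F$ is the quotient of the coordinate ring of $\mathbf S$ by the equations of a $\mathbf P^4$ disjoint from $\mathbf S$.*

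*The $\mathbf P^4$ in (iii) is unique up to the action of $Spin(10)$.*

**0.5** Let $F$ be nondegenerate. The $\mathbf P^{10}$ orthogonal to this $\mathbf P^4$ cuts the dual spinor variety in a smooth 5-fold $Y=Y(F)$. Let $M=M(F)$ be the scheme of lines in $Y$.

By (2.1) there is exactly one quadratic relation among the ten apolar quadrics. In a suitable basis it reads $\sum D_i^2=0$. It defines a quadratic complex of lines in $\check{\mathbf P}^4$,
$$R=R(F)=\{\langle a,b\rangle\in\mathbf G(2,5)\mid\textstyle\sum_iD_i(a)D_i(b)=0\}.$$
We can now state the main theorem.

**0.6 Theorem.** *Let $F$ be any nondegenerate cubic threefold.*

*(a) $M$ is an integral, normal, local complete intersection 5-fold of degree 660 with $\omega_M=\mathcal O_M(-1)$.*

*(b) $VPS(F,8)$ is open and dense in $VSP(F,8)$, and is isomorphic to the smooth locus of $M$. The form $f$ is a sum of 8 cubes, and it has no apolar scheme of length less than 8.*

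*(c) $VSP(F,8)$ is birational to $R$, and it is rational.*

*(d) If $F'$ is nondegenerate and $VPS(F',8)\cong VPS(F,8)$ as abstract varieties, then $F'$ and $F$ are projectively equivalent.*

**0.7 Theorem.** *Let $F$ be nondegenerate. Then $VSP(F,8)$ is a smooth Fano variety of Picard number one if and only if $R$ is smooth. In this case:*

*(a) $VSP(F,8)=VPS(F,8)\cong M$.*

*(b) The nonzero Hodge numbers are $h^{p,p}=1,1,2,2,1,1$ and $h^{2,3}=h^{3,2}=10$.*

*(c) Every small deformation of $VSP(F,8)$ is of the form $VSP(F',8)$.*

*These cubics form the largest open subset of $\mathbf P^{34}$ on which $VSP(F,8)$ is a smooth Fano variety of Picard number one.*

**0.8** The closest later work is [Kuznetsov 2018]. Kuznetsov attached the complex $R$ to $Y$ and asked how it is related to the cubic. He also announced a flop between $\mathbf P^1$-bundles over $M$ and $R$, with two consequences: $M$ and $R$ are smooth simultaneously, and they then have the same Hodge numbers. These two statements are his. The announced paper did not appear (cf. [Liu, Manivel 2025]), so we prove them in (3.5) and (7.2).

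A smooth $R$ is a Gushel–Mukai 5-fold. It is rational by work of Roth and [Debarre, Kuznetsov 2018, Prop. 4.2], so the flop would give the rationality of $M\times\mathbf P^1$. For $M$ itself we use a different correspondence, built on the codimension 3 sections of $\mathbf S$ studied in [Liu, Manivel 2025]. The use of the quadratic relation to reconstruct a spinor embedding goes back to [Mukai 1995].

We do not describe $VSP(F,8)$ for degenerate $F$, nor the complement of $VPS(F,8)$ when $R$ is singular. Statement (0.7)(c) is only local.

**0.9 Notation.** We work over $\mathbf C$. The space of lines in $V$ is $\mathbf P(V)$. A numerical subscript on a subspace, as in $K_3$, gives its dimension. Syzygies are displayed in MACAULAY notation, as in [RS].

## 1. Spinors and the quadratic map

**1.1** The facts in (1.1)–(1.4) are standard, cf. [RS, §6, 8.1–8.3] and [Kuznetsov 2018, §§2–4].

Let $W$ be a 10-dimensional space with a nondegenerate symmetric form $\langle\ ,\ \rangle$, and let $Q\subset\mathbf P(W)$ be its quadric. The half spin representations $\Delta^+,\Delta^-$ are dual under a pairing $(\ ,\ )$. Clifford multiplication by $w\in W$ maps $\Delta^\pm$ to $\Delta^\mp$, and $uw+wu=2\langle u,w\rangle$. Define symmetric bilinear maps $\gamma:\Delta^\pm\times\Delta^\pm\to W$ by
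$$\langle\gamma(a,b),w\rangle=(wa,b),\qquad\gamma(a)=\gamma(a,a).$$
Then $\gamma(a)$ is isotropic and $\gamma(a)a=0$.

The ten quadrics $\langle w,\gamma\rangle$ generate the ideal of the spinor variety $\mathbf S^\pm\subset\mathbf P(\Delta^\pm)$. It has dimension 10 and degree 12, and its coordinate ring is Gorenstein with the syzygies in (0.4). The varieties $\mathbf S^+$ and $\mathbf S^-$ are projectively dual.

If $\gamma(a)\ne0$, the kernel of $w\mapsto wa$ is $\mathbf C\gamma(a)$. If $a\in\mathbf S^\pm$, the kernel is a maximal isotropic subspace $B_a=\gamma(a,\Delta^\pm)$. These subspaces form a bundle $B$, and the conormal bundle of $\mathbf S^\pm$ is $B^*(-2)$.

**1.2** For $w\in Q$ the kernel of $w$ on $\Delta^\pm$ is the 8-dimensional space $D_w^\pm=w\Delta^\mp$. The Clifford relation gives $\gamma(wa)=2\langle w,\gamma(a)\rangle w$. So $\gamma(s)=n_w(s)w$ on $D_w^\pm$, where $n_w$ is the nondegenerate quadratic form with
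$$n_w(s,wb)=2(s,b).\tag{1.2.1}$$
The spaces $D^+_w$ form a bundle $\mathcal D$ on $Q$. The map $\mathbf P(\mathcal D)\to\mathbf P(\Delta^+)$ is an isomorphism over the complement of $\mathbf S^+$. On $\mathbf P(W)$ there is a resolution
$$0\to\Delta^+\otimes\mathcal O(-1)\to\Delta^-\otimes\mathcal O\to\mathcal D^*\to0.\tag{1.2.2}$$

**1.3** Let $U\subset W$ be isotropic of dimension 3. Then $\Delta^+\oplus\Delta^-$ is a free module over the exterior algebra of $U$, with two generators in each summand. This gives filtrations
$$\Delta_2^\pm=\Lambda^3U\cdot\Delta^\mp\ \subset\ \Delta_8^\pm=\Lambda^2U\cdot\Delta^\pm\ \subset\ \Delta_{14}^\pm=U\cdot\Delta^\mp,$$
in which $\Delta_i^+$ is the annihilator of $\Delta^-_{16-i}$. We have $\Delta^+_{14}/\Delta^+_8=U\otimes V$ with $\dim V=2$, and the Koszul complex shows that
$$\mathcal D|_{\mathbf P(U)}\cong2\mathcal O(-1)\oplus2\Omega^1(1)\oplus2\mathcal O.\tag{1.3.1}$$

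On $\Delta_{14}^+$ the seven quadrics of $U^\perp$ are the $2\times2$ minors of a $2\times3$ matrix $\mathcal M$ and the entries of a product $\mathcal M\mathcal N$, where $\mathcal N$ is a $3\times2$ matrix. The twelve matrix entries are independent linear forms, and those of $\mathcal M$ define $\Delta_8^+$ [RS, proof of 8.3].

The lines in $\mathbf S^-$ are the $L_U=\mathbf P(\Delta_2^-)=\{y\mid U\subset B_y\}$. The normal bundle of $L_U$ in $\mathbf S^-$ is $6\mathcal O(1)\oplus3\mathcal O$, with positive part $(\Delta_8^-/\Delta_2^-)\otimes\mathcal O(1)$. The line $L_U$ lies in $\mathbf P(D_w^-)$ if and only if $w\in U$.

**1.4** Let $y\in\mathbf S^-$. The lines through $y$ form the Grassmannian $\mathbf G(3,B_y)\subset\mathbf P(\Lambda^3B_y)=\mathbf P(T_y\mathbf S^-)$. A linear form $k\in y^\perp\subset\Delta^+$ acts on this tangent space as wedge product with an element $\bar k\in\Lambda^2B_y$.

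On $y^\perp$ the five quadrics of $B_y$ are the Plücker quadrics of $\bar k$. If $\bar k$ is nonzero and decomposable, then $\gamma(k)$ lies in the 2-dimensional subspace of $B_y$ defined by $\bar k$. Both assertions can be read off the equations in [RS, 6.5, 6.7].

**1.5** Call a 5-dimensional subspace $K\subset\Delta^+$ **admissible** if $\mathbf P(K)\cap\mathbf S^+=\emptyset$. For such $K$ put $T=\operatorname{Sym}K^*$, and let $I\subset T$ be generated by the restrictions of the ten quadrics. Then $T/I$ is Artinian Gorenstein with the syzygies in (0.4). By Macaulay's lemma [RS, 1.2], $I=F^\perp$ for a unique cubic $F$, and $\mathbf P(K)=\check{\mathbf P}^4$. We identify $I_2$ with $W$.

The map $\gamma$ defines a morphism $v:\mathbf P(K)\to Q$. For any 3-dimensional $U\subset W$ put
$$Z_U=v^{-1}(\mathbf P(U)).$$
This is the scheme defined by the quadrics of $U^\perp$. Twists of its structure sheaf always refer to $\mathbf P(K)$. For isotropic $U$ put $r(U)=\dim K\cap\Delta_8^+$.

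**1.6 Lemma.** *Let $K$ be admissible.*

*(a) $\gamma(S^2K)=W$, and $\dim\gamma(S^2K_4)\ge6$ for every $K_4\subset K$.*

*(b) $\dim K\cap D_w^+\le1$ for all $w\in Q$. The map $v$ is a closed embedding, and $v_*\mathcal O(1)$ is the cokernel of $K^\perp\otimes\mathcal O_Q\to\mathcal D^*$.*

*(c) Every integral curve in $Z_U$ is a line.*

*(d) For $U$ isotropic and $K_2\subset K$, one has $\gamma(S^2K_2)\subset U$ if and only if $K_2\subset\Delta_8^+$. Moreover $r(U)\le2$. If $r(U)\le1$ then $Z_U$ is finite. If $r(U)=2$ then $\mathbf P(K\cap\Delta^+_8)$ is the only integral curve in $Z_U$.*

*Proof.* (a) The ten quadrics are independent on $K$. Let $l$ be an equation of $K_4$. The orthogonal of $\gamma(S^2K_4)$ is $I_2\cap lT_1$. It has dimension at most 4, because $T/I$ has no socle in degree 1.

(b) Inside $\mathbf P(\mathcal D)$, the variety $\mathbf P(K)$ is the zero scheme of $K^\perp$. So it is the Proj of the symmetric algebra of the cokernel. Its fiber over $w$ is the linear space $\mathbf P(K\cap D_w^+)$. This space misses the quadric $n_w=0$, so it is at most a reduced point. Hence the cokernel is locally cyclic, and (b) follows.

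(c) An integral curve of degree $e$ has arithmetic genus at most $(e-1)(e-2)/2$. If it lies in $Z_U$, it is isomorphic to a plane curve of degree $2e$. This forces $e=1$.

(d) The quadrics of $U^\perp$ vanish on $\Delta_8^+$. This gives one implication, and with (b) it gives $r(U)\le2$. Conversely, let $\gamma(S^2K_2)\subset U$. A nonzero $k\in K_2$ lies in $\gamma(k)\Delta^-\subset\Delta^+_{14}$, so its class in $U\otimes V$ lies in $\gamma(k)\otimes V$. This defines a map $\mathcal O(-1)\to\mathcal O(-2)\otimes V$ on $\mathbf P(K_2)$, which must vanish. The rest follows from (c). ∎

## 2. The apolar ring of a nondegenerate cubic threefold

We show that the cubic determines $K$, with no generality assumption. The set of cubics which occur is then affine, and this identifies it.

**2.1 Lemma** (cf. [RS, 7.1], [Mukai 1995]). *For every admissible $K$, the only quadric containing $v(\mathbf P(K))$ is $Q$.*

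*Proof.* We must show that the image $I_2^2\subset T_4$ of the 55-dimensional space $S^2W$ has dimension at least 54. Let $J$ be the ideal of $\mathbf S^+$, and put $N=\bigoplus_tH^0(B^*(t-2))$.

Apply Bott's theorem to $B^*(t)$. Its highest weight plus $\rho$ is $(5,3,2,1,0)+\frac t2(1,1,1,1,1)$. The sums of two coordinates take exactly the values $t+1,\dots,t+8$. So no twist has intermediate cohomology, and $N$ is a Cohen–Macaulay module of dimension 11. It starts in degree 2, and $N_2,N_3,N_4$ are irreducible of dimensions $10,144,1050$.

By irreducibility, $J/J^2\to N$ is onto in these degrees. The Hilbert series $(1+5t+5t^2+t^3)/(1-t)^{11}$ of $\mathbf S^+$ gives $\dim J_4=3876-2772=1104$. Also $\dim J_2^2=54$, since $\gamma(\Delta^+)$ is the cone over $Q$. Hence $(J/J^2)_4=N_4$.

A basis of $K^\perp$ is a regular sequence on $N$. So $(J/J^2\otimes T)_4=N_4/K^\perp N_3$ has dimension
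$$1050-11\cdot144+55\cdot10=16.$$
This space maps onto $(I/I^2)_4=T_4/I_2^2$, and $\dim T_4=70$. ∎

**2.2 Lemma.** *Let $K$ be admissible, and let $\psi:K\to\Delta^\pm$ be a linear map with $\gamma(k)\psi(k)=0$ for all $k$. If the target is $\Delta^-$, then $\psi=0$. If it is $\Delta^+$, then $\psi$ is a multiple of the inclusion.*

*Proof.* For $k\ne0$, the map $u\mapsto uk$ is an isomorphism $\gamma(k)^\perp/\gamma(k)\to D^-_{\gamma(k)}$. So in the first case $\psi(k)=u(k)k$, where $u$ is a global section of the bundle $\mathcal O(-2)^\perp/\mathcal O(-2)$ on $\mathbf P(K)$. Since $H^1(\mathcal O(-2))=0$, this section comes from a constant vector of $W$ orthogonal to all $\gamma(k)$. That vector is zero by (1.6)(a).

In the second case both $k$ and $\psi(k)$ lie in $D^+_{\gamma(k)}$. So $\gamma(\psi k)=c\gamma(k)$ and $\gamma(\psi k,k)=c'\gamma(k)$. The functions $c,c'$ are regular on $\mathbf P(K)$, hence constant. After adding a multiple of the inclusion we may assume $c=0$.

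Suppose that $\psi\ne0$. Then $\mathbf P(\psi K)$ is a linear subspace of $\mathbf S^+$. The maximal linear subspaces are the 3-spaces $\{a\mid U_2\subset B_a\}$ and the 4-spaces $\mathbf P(Wy)$ with $y\in\mathbf S^-$ [Kuznetsov 2018, Thm. 3.17].

If $\mathbf P(\psi K)$ lies in one of the first kind, then $\gamma(k)\in B_{\psi k}\subset U_2^\perp$ for general $k$. This contradicts (1.6)(a).

Otherwise $\psi(k)=u(k)y$ for a linear map $u:K\to W/B_y$. Since $B_{uy}\subset B_y+\mathbf Cu$, the class of $\gamma(k)$ in $W/B_y$ is a multiple of $u(k)$ for general $k$. By (1.6)(a), $u$ is bijective. So this class is $l(k)u(k)$ for a nonzero linear form $l$. Then $lT_1\subset I_2$, which is impossible. ∎

**2.3** *Proof of* (0.4). We noted in (1.5) that (iii) implies (ii). A sum of 7 general cubes has $\beta_{3,4}\ge3$ by [RS, 1.4]. Betti numbers are upper semicontinuous among rings with Hilbert function $(1,5,5,1)$. So (ii) implies (i).

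Let $\Omega\subset\mathbf P(\operatorname{Hom}(\mathbf C^5,\Delta^+))$ be the set of injections with admissible image. Its complement is the hypersurface defined by the Chow form of $\mathbf S^+$. This hypersurface is irreducible, being the image of $\{([k],\varphi)\mid\gamma(\varphi k)=0\}$, a bundle over $\mathbf P^4$ with irreducible fiber. So $\Omega$ is affine of dimension 79, and its only invertible functions are the constants. By (1.5) we have a $Spin(W)$-invariant morphism
$$m:\Omega\to\mathbf P^{34}\setminus\sigma_7.$$

Suppose $m(\varphi)=m(\varphi')$. Then $\gamma\circ\varphi'=g\circ\gamma\circ\varphi$ for some $g\in GL(W)$. By (2.1), $g$ is a multiple of an isometry. Lift this isometry to an element $\tilde g$ of the Clifford group. Lemma 2.2 applies to $\tilde g^{-1}\varphi'\varphi^{-1}$ on the image of $\varphi$. It shows that $\tilde g$ is even and that $\varphi'$ is a multiple of $\tilde g\varphi$. Thus the fibers of $m$ are the orbits of $Spin(W)$, which proves the uniqueness statement.

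The affine quotient $\Omega/\!/Spin(W)$ therefore maps injectively to $\mathbf P^{34}$, and it has dimension at least $79-45=34$. By Zariski's main theorem this map is an open immersion. The complement of an affine open subset of $\mathbf P^{34}$ has pure codimension one, and here it contains $\sigma_7$.

If the complement had two components, with equations $g_1,g_2$, then $g_1^{\deg g_2}/g_2^{\deg g_1}$ would give a nonconstant invertible function on $\Omega$. So the complement is $\sigma_7$, and (i) implies (iii). ∎

## 3. Lines and quadric surfaces in $Y$

**3.1** From now on $F$ is nondegenerate and $K$ is its admissible subspace. No hyperplane of $\mathbf P(K)$ is tangent to $\mathbf S^-$, so $Y=\mathbf S^-\cap\mathbf P(K^\perp)$ is a smooth transversal section. The scheme of lines
$$M=\{U\mid K\subset\Delta^+_{14}\}$$
is the zero scheme of five sections of a rank 2 bundle on the 15-dimensional variety of planes in $Q$. Let $\mathcal L\subset M\times Y$ be the universal line. Its fiber over $y$ is $C_y=\mathbf G(3,B_y)\cap\mathbf P(T_yY)$.

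The group $H^4(\mathbf S^-,\mathbf Z)$ is free of rank one. It is generated by the square of the hyperplane class, since $\mathbf S^-$ contains planes. By the Lefschetz theorem that square also generates $H^4(Y,\mathbf Z)$. Therefore
$$\text{the degree of every 3-fold in }Y\text{ is divisible by }12.\tag{3.1.1}$$

**3.2 Proposition.** *Every $C_y$ is a curve, and the general one is a smooth elliptic normal quintic on which $r=0$. The scheme $M$ is an irreducible local complete intersection of dimension 5 and degree 660, with $\omega_M=\mathcal O(-1)$. Its singular locus is $\Sigma=\{U\in M\mid r(U)=2\}$.*

*Proof.* If $\dim C_y\ge2$, then $C_y$ contains a surface of degree at most 5, by Bézout's theorem. The cone over that surface contradicts (3.1.1). So all fibers of $\mathcal L\to Y$ are curves.

Each component of $\mathcal L$ has dimension at least 6. Hence it has dimension 6 and dominates $Y$. The lines through a general point $y$ are free [Kollár 1996, II.3.11]. So $C_y$ is a smooth linear section of the Grassmannian, that is, an elliptic normal quintic. It follows that $\mathcal L$ and $M$ are irreducible.

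The section defining $M$ is now regular. So the Chern class computation of [RS, 9.2] gives the degree and the dualizing sheaf.

The normal bundle of $L_U$ in $Y$ is the kernel of a surjection $6\mathcal O(1)\oplus3\mathcal O\to K^*\otimes\mathcal O(1)$. It has rank 4 and degree 1, and its summands have degree at most 1. On the positive part the surjection is dual to $K\to\Delta_{14}^+/\Delta_8^+$. So exactly $1+r(U)$ summands have degree 1. For $r=0,1,2$ the splitting types are therefore
$$(1,0,0,0),\qquad(1,1,0,-1),\qquad(1,1,1,-2).$$
These bundles have 5, 5 and 6 sections, and only the first belongs to a free line. ∎

**3.3** Polarizing $\langle\gamma(a),\gamma(a)\rangle=0$ gives
$$\langle\gamma(a,b),\gamma(c,d)\rangle+\langle\gamma(a,c),\gamma(b,d)\rangle+\langle\gamma(a,d),\gamma(b,c)\rangle=0.\tag{3.3.1}$$
So $\langle\gamma(a),\gamma(b)\rangle$ is invariant under $SL_2$ acting on the pair $(a,b)$. It is thus a quadratic form $q(a\wedge b)$ in Plücker coordinates, and it is the equation of $R\subset\mathbf G(2,K)$.

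By (3.3.1), $K_2\in R$ if and only if $\gamma(S^2K_2)$ is isotropic. By (1.6)(a), $R$ contains no $\mathbf G(2,K_4)$.

A point $k\in\mathbf P(K)$, with $w=\gamma(k)$, determines two quadrics:
$$Q_k^+=\{a\mid q(k\wedge a)=0\}\subset\mathbf P(K/k),\qquad Q_k^-=Y\cap\mathbf P(D_w^-)\subset\mathbf P(K^\perp\cap D^-_w).$$

**Lemma.** *For every scheme theoretic point $k$ of $\mathbf P(K)$, the quadrics $Q_k^+$ and $Q_k^-$ are projectively equivalent over the residue field of $k$.*

*Proof.* By (1.6)(b), multiplication by $w$ identifies $K/k$ with $wK\subset D_w^-$. It carries $2q(k\wedge\cdot)$ to $n_w$. By (1.2.1), $K^\perp\cap D_w^-$ is the orthogonal of $wK$ for $n_w$.

The form $n_w$ is hyperbolic. Indeed, $w$ lies in an isotropic subspace with basis $w,u$ over the residue field, and $wu\Delta^-$ is then isotropic of dimension 4.

A 4-dimensional subspace of a hyperbolic 8-dimensional space has the same radical as its orthogonal. Their nondegenerate parts have equal dimension and hyperbolic sum. So the two forms are isometric up to sign. ∎

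**3.4 Lemma.** *For general $k$ the quadrics $Q_k^\pm$ are smooth. Moreover $Z_U$ is reduced for some $U\in M\setminus\Sigma$.*

*Proof.* Take $y\in Y$ general and put $C=C_y$. By transversality, $k\mapsto\bar k$ embeds $K$ in $\Lambda^2B_y$. By (1.4),
$$E=v^{-1}(\mathbf P(B_y))=\mathbf P(K)\cap\mathbf G(2,B_y)$$
is the linear section dual to $C$. For $k\in E$ let $P_k\subset B_y$ be the corresponding 2-dimensional subspace. It contains $\gamma(k)$.

Either section is transversal exactly when there is no pair $(U,k)\in C\times E$ with $P_k\subset U$. So $E$ is a smooth elliptic curve too. Since $\bar k\wedge\Lambda^3U=0$, the space $U\cap P_k$ has dimension 1 for all $(U,k)\in C\times E$. We obtain morphisms
$$p_k:C\to\mathbf P(P_k),\qquad U\mapsto U\cap P_k.$$

The $U\in C$ containing a given vector $w$ form a linear section of the quadric $\mathbf G(2,B_y/w)$. As $C$ contains no line or conic, there are at most two of them. So $p_k$ has degree 2.

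Two distinct $U,U'\in C$ meet in dimension 1, since otherwise the line joining them lies in $C$. Hence $P_k$ is spanned by the spaces $U\cap U'$, where $U+U'$ runs through the reduced fibers of $p_k$. Therefore the map
$$E\to\operatorname{Pic}^2C,\qquad k\mapsto p_k^*\mathcal O(1),$$
is injective.

Consider the divisor $D\subset C\times E$ given by $p_k(U)=v(k)$. It is finite of degree 2 over $E$, and its fiber over $U\in C$ is the scheme $Z_U$. If $D$ were not reduced, it would be twice the graph of a morphism $\phi:E\to C$. Then $p_k^*\mathcal O(1)=\mathcal O_C(2\phi(k))$. But $\phi$ is constant or onto, and doubling has degree 4. This contradicts injectivity.

So $D$ is reduced, and so are its general fibers over $C$ and over $E$. The first gives the assertion on $Z_U$. The second says that, for general $k\in E$, exactly two lines of $Q_k^-$ pass through $y$. Such a quadric is smooth. By (3.3) so is $Q^+_k$, and smoothness is an open condition. ∎

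**3.5 Proposition.** *The map $K_2\mapsto\gamma(S^2K_2)$ is a bijection from $\operatorname{Sing}R$ to $\Sigma$. Both sets have dimension at most 3. In particular $M$ and $R$ are normal and integral.*

*Proof.* Let $K_2\in R$ have basis $a,b$. The isotropic space $U=\gamma(S^2K_2)$ has dimension 3 by (1.6)(b). Differentiating $q$ shows that $K_2$ is a singular point of $R$ if and only if $\gamma(a)b$ and $\gamma(b)a$ lie in $K^\perp$.

For $k,k'\in K_2$ the expression $\gamma(k)k'$ vanishes when $k'=k$. So it equals $\det(k,k')\lambda(k)$ for a linear map $\lambda$. By (1.6)(b), $\lambda$ is injective. By (1.6)(d), its image lies in $U\cdot\Delta_8^+=\Delta_2^-$. Thus $\gamma(a)b$ and $\gamma(b)a$ span $L_U$, and $K_2$ is singular if and only if $U\in M$. By (1.6)(d), the inverse map is $U\mapsto K\cap\Delta_8^+$.

If $K_2$ is singular, then $Q_k^+$ is singular for all $k\in\mathbf P(K_2)$. By (3.4) these lines sweep out a variety of dimension at most 3. An irreducible 4-dimensional family of lines can do so only if it is some $\mathbf G(2,K_4)$, which is excluded by (3.3).

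Normality follows from Serre's criterion. Finally $R$ is connected, being an ample divisor. ∎

This proves (0.6)(a).

## 4. Apolar schemes of length 8

**4.1 Lemma.** *If the 3-dimensional space $U$ is not isotropic, then $Z_U$ is a line or has length at most 5.*

*Proof.* The scheme $v(Z_U)$ lies in the conic $\Theta=\mathbf P(U)\cap Q$. If it is infinite, it contains a smooth conic by (1.6)(c). So it equals $\Theta$, and $Z_U$ is a line.

Let $Z_U$ be finite. The sequence (1.2.2) remains exact on $\mathbf P(U)$, so $H^0(\mathcal D^*|_\Theta)=\Delta^-$. By (1.6)(b), the kernel of $\mathcal D^*|_\Theta\to\mathcal O_{Z_U}(1)$ is a quotient of $K^\perp\otimes\mathcal O_\Theta$, so its $H^1$ vanishes. Hence the 5-dimensional space $\Delta^-/K^\perp$ maps onto $H^0(\mathcal O_{Z_U}(1))$. ∎

**4.2 Lemma.** *If $U\in M\setminus\Sigma$, then $Z_U$ has length 8 and its homogeneous ideal is generated by $U^\perp$. If $U\in\Sigma$, then $h^0(\mathcal O_{Z_U}(2))=6$.*

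*Proof.* By (1.3.1), the restriction of $\mathcal D^*$ to $\mathbf P(U)$ has $c_1=4$ and $\chi=14$. Its space of sections is $\Delta^-/\Delta_2^-$. Restricting (1.6)(b) to the plane gives an exact sequence
$$0\to\mathcal O(-d)\to(K^\perp/\Delta_2^-)\otimes\mathcal O\to\mathcal D^*|_{\mathbf P(U)}\to v_*\mathcal O_{Z_U}(1)\to0.$$
The kernel is invertible because it is reflexive of rank $9-8=1$. It has no sections, so $d\ge1$. The one-dimensional part of $v(Z_U)$ has degree $4-d$, and
$$\chi(\mathcal O_{Z_U}(1))=5+\chi(\mathcal O_{\mathbf P^2}(-d)).$$

Let $U\in\Sigma$. By (1.6)(d), $4-d$ is positive and even, so $d=2$. Then $Z_U$ is generically reduced along its line. The kernel of the map from $\mathcal O_{Z_U}$ to the structure sheaf of that line has length $5-2=3$. Hence $h^0(\mathcal O_{Z_U}(2))=6$.

Let $U\notin\Sigma$. Then $Z_U$ is finite, so $d=4$ and the length is 8. The minors of $\mathcal M$ and the entries of $\mathcal M\mathcal N$ generate the ideal of a variety of complexes. This ideal is Cohen–Macaulay of codimension 4 [De Concini, Strickland 1981]. Its restriction from $\Delta_{14}^+$ to $K$ still has codimension 4. So the restriction is Cohen–Macaulay, and in particular saturated. ∎

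**4.3** *Proof of* (0.6)(b). By (4.2), the schemes $Z_U$ with $U\in M\setminus\Sigma$ are apolar and form a flat family. They define a morphism from $M\setminus\Sigma$ to the open subset of $Hilb_8$ of schemes lying on exactly 7 independent quadrics. Its composition with the map to $\mathbf G(7,T_2)$ is the locally closed embedding $U\mapsto U^\perp$. So it is itself a locally closed embedding.

Conversely, let $\Gamma$ be apolar of length at most 8. It spans $\mathbf P(K)$, since $I_1=0$. The space $(I_\Gamma)_2\subset W$ has dimension at least 7. Let $U$ be its orthogonal.

Suppose that $U$ is not isotropic of dimension 3. Then it lies in a 3-dimensional space which is not isotropic, and (4.1) shows that $\Gamma$ has length 5. But then $(I_\Gamma)_2=I_2$, which has no base points. This is a contradiction.

So $U$ is isotropic of dimension 3. Hence $\Gamma$ has length 8 and imposes 8 conditions on quadrics. By (1.2) and (1.3), $\Gamma\subset Z_U\subset\mathbf P(\Delta_{14}^+)$ as schemes. Since $\Gamma$ spans $\mathbf P(K)$, we get $U\in M$. Now (4.2) gives $U\notin\Sigma$ and $\Gamma=Z_U$.

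Thus $VPS(F,8)\cong M\setminus\Sigma$. This variety is irreducible, and by (3.4) it contains a reduced scheme. So its closure is $VSP(F,8)$. ∎

## 5. Rationality

We present $M$ and $R$ birationally as conic bundles over the same base, and then compare the conics. For $K_3\subset K$ put $c(K_3)=R\cap\mathbf G(2,K_3)$. Let $G\subset\mathbf G(3,K)$ be the open set where this is a smooth conic.

**5.1 Lemma.** *$G$ is not empty.*

*Proof.* Otherwise every $c(K_3)$ contains a line, and the variety of lines in $R$ has dimension at least 6. A line in $R$ is a point $k$ together with a line in $Q_k^+$. By (3.3), the variety of these has the same dimension as the variety of points $k$ together with a line in $Q_k^-$. The latter is $\{(k,U)\mid U\in M,\ k\in Z_U\}$. By (1.6)(d) and (3.5) it has dimension 5. ∎

For $K_3\in G$ put $W_6=\gamma(S^2K_3)$ and $W_4=W_6^\perp$. The ruling in the next lemma is the family of 3-spaces of [Liu, Manivel 2025, Prop. 4.5]. We need its structure over nonclosed fields.

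**5.2 Lemma.** *(a) The spaces $W_6$ and $W_4$ are nondegenerate, of dimensions 6 and 4.*

*(b) The lines $\mathbf P(U_2)\subset Q\cap\mathbf P(W_4)$ with $\Lambda^2U_2\cdot K_3=0$ form exactly one ruling. So the pairs $(K_3,U_2)$ form a smooth conic bundle $\mathcal T\to G$.*

*(c) Over every scheme theoretic point of $G$, the fiber of $\mathcal T$ is isomorphic to $c(K_3)$.*

*Proof.* (a) We work over the residue field of a point of $G$. Choose a basis $e_1,e_2,e_3$ of $K_3$ in which $q$ is diagonal on $e_2\wedge e_3,\ e_3\wedge e_1,\ e_1\wedge e_2$, with coefficients $a_1,a_2,a_3\ne0$.

By (3.3.1), the three vectors $\gamma(e_i,e_j)$, $i<j$, are orthogonal to each other and to all $\gamma(e_l)$. Their squares are the $-a_l/2$. The Gram matrix of the $\gamma(e_l)$ has zero diagonal and determinant $2a_1a_2a_3$. This proves (a).

Since complex numbers are squares, $W_6$ is the sum of a hyperbolic plane and the form
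$$a_1x_1^2+a_2x_2^2+a_3x_3^2+a_1a_2a_3x_4^2.\tag{5.2.1}$$
As $W$ is hyperbolic, Witt cancellation shows that $W_4$ is isometric to (5.2.1).

(b) Take a closed point of $G$. Under $Spin(W_4)\times Spin(W_6)=SL(V')\times SL(V'')\times SL(X)$, where $\dim X=4$, we have
$$W_4=V'\otimes V'',\qquad W_6=\Lambda^2X,\qquad\Delta^+=(V'\otimes X)\oplus(V''\otimes X^*).$$
On each summand of $\Delta^+$, the map $\gamma$ is a nonzero multiple of the second exterior power. The mixed term takes values in $W_4$.

For $k\in\mathbf P(K_3)$, the isotropic vector $\gamma(k)\in\Lambda^2X$ defines a 2-dimensional subspace $\mathcal P_k\subset X$. Write $k=k'+k''$. The equation $\gamma(k)k=0$ says that $k'\in V'\otimes\mathcal P_k$ and $k''\in V''\otimes\mathcal P_k^\perp$. So $\gamma(k')=c'\gamma(k)$ and $\gamma(k'')=c''\gamma(k)$, with constants satisfying $c'+c''=1$.

By symmetry we may assume $c'\ne0$. Then $k'$ gives an isomorphism $2\mathcal O(-1)\cong\mathcal P$ on $\mathbf P(K_3)$. Hence $\mathcal P^\perp(1)\cong(X/\mathcal P)(-1)$ is the cokernel of an injection $2\mathcal O(-2)\to4\mathcal O(-1)$, and it has no sections. So $k''=0$ and $K_3\subset V'\otimes X$.

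For $U_2$ in one ruling, $\Lambda^2U_2$ lies in $\mathfrak{sl}(V'')$ and kills $K_3$. For $U_2$ in the other, it is spanned by a nonzero nilpotent element of $\mathfrak{sl}(V')$. The kernel of this element on $V'\otimes X$ consists of tensors of rank at most one. On these $\gamma$ vanishes, so the kernel does not contain $K_3$. Thus the étale double cover of $G$ given by the rulings splits, and (b) follows.

(c) A ruling of the quadric (5.2.1) maps isomorphically to the smooth plane section $x_4=0$, by intersection. This section is $c(K_3)$. ∎

**5.3 Proposition.** *$M$ is birational to $R$.*

*Proof.* Let $U_2\subset W$ be isotropic. The kernel of $\Lambda^2U_2$ on $\Delta^+$ is the 12-dimensional space $U_2\Delta^-$. It is the annihilator of the linear 3-space $\{y\mid U_2\subset B_y\}\subset\mathbf S^-$. So this 3-space meets $Y$ in a linear space of dimension $j-2$, where $j=\dim K\cap U_2\Delta^-$.

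On the irreducible 7-fold $\mathcal T$ we have $j\ge3$. The value $j=5$ is excluded by (3.1.1). If $j=4$ we get a plane in $Y$, and this plane determines $U_2$ as the intersection of its $B_y$. Since every $C_y$ is a curve, only finitely many planes pass through each point of $Y$. So the planes form a family of dimension at most 3. The locus $j=4$ in $\mathcal T$ therefore has dimension at most $3+3$.

Hence a general point $(K_3,U_2)\in\mathcal T$ has $K_3=K\cap U_2\Delta^-$, and it determines a line $L_U\subset Y$ with $U_2\subset U$. We get a generically injective map from $\mathcal T$ to the $\mathbf P^2$-bundle $\{(U_2,U)\mid U_2\subset U\in M\}$. Both are irreducible of dimension 7, so this map is birational.

Now consider the map of irreducible 9-folds
$$\{(k,K_3,U_2)\mid(K_3,U_2)\in\mathcal T,\ k\in\mathbf P(K_3)\}\dashrightarrow\mathbf P(K)\times M,\qquad(k,K_3,U_2)\mapsto(k,U).$$
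At a general point $r(U)=0$. So $K$ embeds in $U\otimes V$, and $K_3$ is a hyperplane in $U_2\otimes V$. A general $k\in K_3$ is then a tensor of rank 2, and it determines $U_2$. So this map is birational as well.

Fix a general $k_0\in\mathbf P(K)$, and put $G_0=\{K_3\in G\mid k_0\in K_3\}$. Taking fibers over $k_0$, we see that $M$ is birational to $\mathcal T|_{G_0}$. Apply (5.2)(c) at the generic point of $G_0$. It shows that $\mathcal T|_{G_0}$ is birational to
$$\{(K_2,K_3)\mid K_3\in G_0,\ K_2\in c(K_3)\}.$$
This 5-fold projects birationally to $R$, with inverse given by $K_3=K_2+\mathbf Ck_0$. ∎

**5.4 Proposition.** *$R$ is rational, whether it is smooth or not.*

*Proof.* The quadrics $Q_k^+$ are given by a symmetric map $T_{\mathbf P^4}(-2)\to\Omega^1_{\mathbf P^4}(2)$. If the corank were everywhere at most 1, the class $4(c_1c_2-c_3)$ of $\Omega^1(2)$ would vanish [Harris, Tu 1984]. But $c(\Omega^1(2))=1+3h+4h^2+2h^3+h^4$, so this class is $40h^3$.

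Hence some $Q_p^+$ has rank at most 2, and so it contains a plane. That is, there is a subspace $K_4\ni p$ with $q(p\wedge k)=0$ for all $k\in K_4$.

The variety $\{(k,K_2)\mid k\in\mathbf P(K_2\cap K_4)\}$ is the blowup of $\mathbf G(2,K)$ along $\mathbf G(2,K_4)$. The center does not lie in $R$. So the inverse image of $R$ is integral and birational to $R$. It is fibered over $\mathbf P(K_4)$ in the quadrics $Q_k^+$, and $p$ gives a rational section.

Suppose that $p$ were singular on the generic fiber. Then
$$\langle\gamma(k),\gamma(p,a)\rangle=0\quad\text{for all }k\in K_4,\ a\in K.$$
But $\dim\gamma(S^2K_4)\ge6$, and $\dim\gamma(p,K)=5$ because $v$ is an embedding. This is impossible in the 10-dimensional space $W$.

So the generic fiber is an integral quadric surface with a smooth rational point. It is rational over the function field of $\mathbf P(K_4)$. ∎

Together with (0.6)(b), these two propositions prove (0.6)(c).

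## 6. Recovering the cubic

**6.1 Lemma.** *Every smooth curve $C\subset M$ of genus 1 and degree 5 is one of the curves $C_y$.*

*Proof.* Let $\mathcal E$ be the restriction to $C$ of the dual tautological bundle of $\mathbf G(2,K^\perp)$. It is globally generated of degree 5.

If $H^0(\mathcal E^*)\ne0$, all lines of $C$ pass through one point $y$. Then $C\subset C_y$. Equality holds because $C_y$ is a Cohen–Macaulay curve of degree 5.

Otherwise $h^1(\mathcal E)=0$ and $h^0(\mathcal E)=5$. The lines of $C$ then lie in a $\mathbf P^4$, where they sweep out a surface whose degree divides 5. The scheme $Y\cap\mathbf P^4$ is defined by quadrics, and by (3.1.1) it has dimension at most 2. So the surface has degree at most 4, and it must be a plane. Then $C$ is a smooth quintic in the dual plane, which contradicts its genus. ∎

**6.2** *Proof of* (0.6)(d). We mark the objects attached to $F'$ with a prime. Since $M$ is normal and $\omega_M^{-1}$ is ample,
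$$M=\operatorname{Proj}\bigoplus_{n\ge0}H^0(M\setminus\Sigma,\omega^{-n}).\tag{6.2.1}$$
So the hypothesis gives an isomorphism $M\cong M'$ preserving $\mathcal O(1)$.

The map $\mathcal L\to Y$ is flat, since $\mathcal L$ is Cohen–Macaulay, $Y$ is smooth and the fibers are curves. It defines a morphism $Y\to Hilb(M)$. This is injective, because $y$ is the only common point of the lines of $C_y$. By (3.2) and (6.1), its image is the closure of the set of smooth curves of genus 1 and degree 5. So $Y$ is the normalization of that closure, and $Y\cong Y'$.

We finish with the argument of [Mukai 1995]. The Picard groups are generated by $\mathcal O(1)$, so the isomorphism comes from a linear map $\alpha:K^\perp\to K'^\perp$. The quadrics containing $Y$ are the restrictions of those containing $\mathbf S^-$, and likewise for $Y'$. So $\gamma\circ\alpha=g\circ\gamma$ on $K^\perp$ for some $g\in GL(W)$.

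A general $\mathbf P^4\subset\mathbf P(K^\perp)$ misses $\mathbf S^-$. By (2.1), applied to $\Delta^-$, the map $g$ is a multiple of an isometry. By transversality $B_y=\gamma(y,K^\perp)$ for $y\in Y$, and hence $gB_y=B_{\alpha y}$.

So the isometry preserves the family $\mathbf S^-$ and lifts to $Spin(W)$. The lift carries $Y$ to $Y'$, hence $K^\perp$ to $K'^\perp$ and $K$ to $K'$. Therefore $F$ and $F'$ are projectively equivalent. ∎

## 7. Invariants and deformations of $VSP(F,8)$

This section proves (0.7).

**7.1** Suppose that $R$ is smooth. Then $\Sigma=\emptyset$ by (3.5), and (0.7)(a) follows from (0.6)(b). The Picard number is one by (0.7)(b), which is proved in (7.2).

Conversely, let $VSP(F,8)$ be a smooth Fano variety of Picard number one. Its open subset $M\setminus\Sigma$ contains a complete curve, namely a general $C_y$. So the complement contains no divisor. Then (6.2.1) gives $VSP(F,8)\cong M$, and $R$ is smooth by (3.5).

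The nondegenerate cubics with smooth $R$ form an open set, which is nonempty by [RS, 8.1]. An open set of cubics meeting $\sigma_7$ contains a cubic $F$ apolar to a set $\Gamma$ of 7 distinct points. For this cubic, $VSP(F,8)$ contains the closure of the family $\Gamma\cup\{p\}$, $p\notin\Gamma$. On that closure the Hilbert–Chow morphism is nonconstant and contracts curves. This cannot happen on a smooth projective variety of Picard number one. So our open set is the largest possible.

**7.2** *Proof of* (0.7)(b). We compute in the Grothendieck ring of varieties, with $\mathbf L=[\mathbf A^1]$. The count is a relative form of the one for dual elliptic quintics in [Shinder, Zhang 2020].

Let $\mathcal Q^\pm$ be the total spaces of the families $Q_k^\pm$. By (3.3) and noetherian induction, $[\mathcal Q^-]=[\mathcal Q^+]=(1+\mathbf L)[R]$. By (1.4), $\mathcal Q^-$ is the set of $(y,k)\in Y\times\mathbf P(K)$ for which $\bar k$ is decomposable. Put
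$$H=\{(y,U,k)\mid y\in Y,\ U\in\mathbf G(3,B_y),\ k\in\mathbf P(K),\ \bar k\wedge\Lambda^3U=0\}.$$

The fiber of $H$ over $(y,U)$ is $\mathbf P^4$ if $U\in M$, and $\mathbf P^3$ otherwise. The fiber over $(y,k)$ is a hyperplane section of the Grassmannian. Its class is $[\mathbf P^3](1+\mathbf L^2)$ if $\bar k$ has rank 4, and exceeds this by $\mathbf L^4$ if $\bar k$ is decomposable. All these fibrations are piecewise trivial.

Since $[\mathbf G(3,5)]=[\mathbf P^4](1+\mathbf L^2)$, the two counts give $\mathbf L^4[\mathcal L]=\mathbf L^4[\mathcal Q^-]$. That is,
$$\mathbf L^4(1+\mathbf L)([M]-[R])=0.$$
So $M$ and $R$ have the same Hodge–Deligne polynomial. For smooth $R$ the Hodge numbers are those stated, by [Debarre, Kuznetsov 2019, Prop. 3.1]. ∎

**7.3** *Proof of* (0.7)(c). Each $C=C_y$ is a fiber of the flat map $\mathcal L\to Y$, and the smooth map $\mathcal L\to M$ embeds it in $M$. So $C$ is a local complete intersection in $M$, and there is an exact sequence
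$$0\to\mathcal O_C(-1)\to T_yY\otimes\mathcal O_C\to N_{C/M}\to0.$$
The first map is the tautological one for $C\subset\mathbf P(T_yY)$.

As a linear section of $\mathbf G(3,5)$, the curve $C$ is arithmetically Gorenstein with $\omega_C=\mathcal O_C$. By Serre duality the first map is bijective on $H^1$. So $H^0(N_{C/M})=T_yY$ and $H^1(N_{C/M})=0$.

It follows that $Y$ is a connected component of $Hilb(M)$. In any deformation $M_t$ of $M$, the relative Douady space is smooth over the base along this component. For small $t$ we obtain deformations $Y_t$ of $Y$ and $\mathcal L_t\subset M_t\times Y_t$ of $\mathcal L$.

The family of smooth 5-dimensional linear sections of $\mathbf S^-$ is locally complete [Liu, Manivel 2025, §2]. So $Y_t=Y(F_t)$ for a family of nondegenerate cubics $F_t$. The fibers of $\mathcal L_t\to M_t$ are lines in $Y_t$. They define a morphism $M_t\to M(F_t)$, which is an isomorphism for $t=0$ and hence for small $t$. Now (0.6)(b) gives $M_t\cong VSP(F_t,8)$. ∎

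**7.4 Example.** The Klein cubic $x_0^2x_1+x_1^2x_2+x_2^2x_3+x_3^2x_4+x_4^2x_0$ is nondegenerate [Ottaviani 2009, §3]. Its complex $R$ is invariant under $PSL_2(\mathbf F_{11})$. There is only one such complex, and it is smooth by a computer check in [Debarre, Mongardi 2021, Prop. 3.1]. So for the Klein cubic $VSP(F,8)$ is a smooth rational Fano 5-fold of index 1 and degree 660.
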